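\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{ejem}[teor]{Example}
\newtheorem{quesrem}[teor]{Question and Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A vanishing theorem for generic odd forms in the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf Let $f$ be a generic form of odd degree $d\geq 5$ in the exterior algebra on $n$ generators. We prove that the annihilator of $f$ agrees with the ideal $(f)$ in every degree $k$ such that $|2k-n|>d$. This determines the Hilbert series of the quotient by $f$ when $n$ is even, answering in that case a question of Lundqvist and Nicklasson, and all but one of its coefficients when $n$ is odd. It also proves R-charge concentration in the $\mathcal{N}=2$ supersymmetric SYK model for supercharges of degree at least $5$.}
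\end{abstract}

\section{Introduction}

Hilbert series of generic ideals have been studied intensively since Fr\"oberg stated his conjecture for polynomial rings (see \cite{F}). For the exterior algebra $\Lambda$ on $n$ generators, the problem is already difficult for an ideal generated by one form $f$ of degree $d$. Moreno-Soc\'{\i}as and Snellman \cite{MS} solved it for even $d$. For odd $d$ one has $f^2=0$, and the series of $\Lambda/(f)$ depends on the cohomology $H(f)=\Ann(f)/(f)$. They proposed one conjecture for $d\geq 5$ and another for $d=3$. Lundqvist and Nicklasson \cite{LN} disproved the first one, gave a lexicographic lower bound for the series, and asked whether a generic form attains it whenever $(n,d)\neq(9,3)$ (\cite[Question 6.1]{LN}). For even $n$, their question is whether
\begin{equation}\label{vanishing}
H^k(f)=0\quad\text{for all $k$ such that }|2k-n|>d.
\end{equation}
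For odd $n$, it consists of (\ref{vanishing}) and a prediction for $\dim H^{(n-d)/2}(f)$. For $d\geq5$ they obtained a positive answer when $n\leq d+3$ and, by computer, when $d=5$, $n\leq 13$ and when $d=7$, $n\leq 11$.

The same statement arose independently in physics. Multiplication by $f$ is the supercharge of the $\mathcal{N}=2$ supersymmetric Sachdev--Ye--Kitaev (SYK) model of Fu, Gaiotto, Maldacena and Sachdev \cite{FGMS}, and $H(f)$ is its space of zero energy states. Kanazawa and Wettig \cite{KW} counted those states for $d=3$ by assuming (\ref{vanishing}). Chang, Chen, Sia and Yang \cite[Section 1.1]{CCSY} formulated (\ref{vanishing}) for general $d$ on numerical evidence, called it R-charge concentration, and made it the model for the first half of their supercharge chaos conjecture. Forms with large symmetry groups have been examined since then (cf. \cite{BLM}, \cite{C}, \cite{T}). However, for a fixed $d\geq 5$, we know of no published verification of (\ref{vanishing}) beyond finitely many values of $n$.

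Here we prove (\ref{vanishing}) for every odd $d\geq 5$ and every $n$, in characteristic zero or larger than $(d+3)/2$ (cf. Theorem \ref{main}). As a consequence, the question of Lundqvist and Nicklasson has a positive answer for these $d$ and all even $n$. Their bound also holds coefficientwise for these $d$ and all $n$, as asked in \cite[Question 6.5]{LN} (cf. Corollary \ref{Hilbert}). We do not treat $d=3$, and for odd $n$ one coefficient of the series remains undetermined.

The proof is an induction in which generators are added two at a time. Complexes with different numbers of generators are also compared in \cite[Section 2]{CCSY}. What makes our induction work is that we keep track of the cohomology as a graded module over a polynomial ring (see Section 2), and that we may replace this module by any of its degenerations (see Section 3). In Section 4 we show that, up to degeneration and direct sums, only $d$ modules are ever needed.

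We fix an odd integer $d=2e+1$, with $e\geq 2$, and an algebraically closed field $K$ of characteristic zero or larger than $e+2$. Tensor products are taken over $K$. The letter $P$ stands for a polynomial algebra in finitely many variables of degree $2$, which will vary. A {\bf module} is a finite dimensional graded $P$-module $M=\oplus_{i\in\mathbf{Z}}M_i$, and the elements of $M_i$ are said to have {\bf weight} $i$. A {\bf restriction} of $M$ is the $P'$-module obtained from it through a graded homomorphism $P'\longrightarrow P$. We write $M\{z\}$ for the $P[z]$-module $M\otimes K[z]/(z^2)$, where the elements $1$ and $z$ of the second factor have weights $-1$ and $1$. The exterior algebra on $n$ generators is $\Lambda(n)=\oplus_k\Lambda^k(n)$, and $E_m$ denotes $\Lambda(2m)$ with $\Lambda^k(2m)$ placed in weight $k-m$.

We use the standard language of graded Jordan decompositions (see \cite{H}). A module over $K[L]$ is a direct sum of {\bf strings} $S[p,q]$, where $S[p,q]$ is the cyclic module with one basis vector in each of the weights $p,p+2,\dots,q$. The {\bf centre} of this string is $(p+q)/2$. We put $V_j=S[-j,j]$ and $V_{-1}=0$. A module $M$ is {\bf Lefschetz} for $L\in P_2$ if it is a direct sum of strings $V_j$ over $K[L]$. Equivalently, $L^i:M_{-i}\longrightarrow M_i$ is bijective for all $i>0$. We shall need the Clebsch--Gordan rule
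\begin{equation}\label{CG}
V_j\{z\}\cong V_{j+1}\oplus V_{j-1}\quad\text{over }K[L+z]\qquad(0\leq j\leq e+1).
\end{equation}
It is valid in our characteristic because, on $V_j\{z\}$, the operator $(L+z)^{j+1}=(j+1)L^jz$ is nonzero and the kernel of $L+z$ has dimension at most $2$.

\section{Graded modules versus complexes of forms}

Let $M$ be a $P$-module and let $f\in P\otimes\Lambda(2m)$ be homogeneous of degree $d$. As $P$ lives in even degrees, $f$ only involves odd elements of $\Lambda(2m)$, so that $f^2=0$. Multiplication by $f$ is therefore a differential on $M\otimes E_m$, raising weights by $d$. We say that $M$ is {\bf $m$-concentrated} if there is such an $f$ with
\[
H(M\otimes E_m,f)_i=0\quad\text{whenever }|i|>e.
\]
Thus $M$ is $0$-concentrated exactly when its weights lie in $[-e,e]$. Also, $V_0=K$ is $m$-concentrated exactly when some $f\in\Lambda^d(2m)$ satisfies (\ref{vanishing}).

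A $P'$-module $M'$ will be called a {\bf degeneration} of $M$ if there are $P'$-module structures $M(\lambda)$ on a fixed graded vector space, depending polynomially on $\lambda\in K$, such that $M(0)\cong M'$ and $M(\lambda)$ is isomorphic to a restriction of $M$ for each $\lambda\neq0$. In particular, restrictions are degenerations.

\begin{lema}\label{closure}
For every $m\geq0$ we have:
\begin{enumerate}
\item A finite direct sum of $m$-concentrated $P$-modules is $m$-concentrated.
\item A module with an $m$-concentrated degeneration is $m$-concentrated.
\end{enumerate}
\end{lema}

\begin{proof}
In an algebraic family of finite dimensional complexes, exactness in a given weight is an open condition, because ranks are lower semicontinuous. So the admissible $f$ for an $m$-concentrated module form a nonempty open subset of the vector space $(P\otimes\Lambda(2m))_d$. Finitely many such subsets intersect, which gives assertion 1.

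For the same reason, an $f$ admissible for $M(0)$ is admissible for some $M(\lambda)$ with $\lambda\neq0$. Its image under the corresponding homomorphism $P'\longrightarrow P$ is admissible for $M$.
\end{proof}

Let $a,b$ be the generators of $\Lambda(2)$. For $\omega,\omega'\in P_{2e}$ we put
\[
H(M;\omega,\omega')=H(M\otimes E_1,\ \omega a+\omega'b).
\]
This is a $P[z]$-module, with $z$ acting as $ab$. The parity in $\Lambda(2)$ splits it into the direct sum of the two modules
\begin{align*}
H^{ev}&=(\Ker\omega\cap\Ker\omega')\oplus\big(M/(\omega M+\omega'M)\big)z,\\
H^{odd}&=\{(x,y)\in M^2:\ \omega y=\omega'x\}\,/\,\{(\omega w,\omega'w):\ w\in M\}.
\end{align*}
They are graded as subquotients of $M\{z\}$ and $M^2$, respectively. For instance, $H(M;0,0)=M\{z\}\oplus M^2$. The next result rests on the usual semicontinuity argument for a perturbed differential.

\begin{prop}\label{step}
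Let $m\geq 1$. If $H(M;\omega,\omega')$ is $(m-1)$-concentrated for some $\omega,\omega'\in P_{2e}$, then $M$ is $m$-concentrated.
\end{prop}

\begin{proof}
Write $C=M\otimes E_m=M\otimes E_1\otimes E_{m-1}$ and $f_0=\omega a+\omega'b$. Take $g\in(P[z]\otimes\Lambda(2m-2))_d$ admissible for $H(M;\omega,\omega')$, and let $f_1\in(P\otimes\Lambda(2m))_d$ be the result of substituting $ab$ for $z$ in $g$. Then $f_0$ and $f_1$ anticommute. On
\[
H(C,f_0)=(H^{ev}\otimes E_{m-1})\oplus(H^{odd}\otimes E_{m-1})
\]
the element $f_1$ acts as $g$ on the first summand and as $-g$ on the second. Hence $H(H(C,f_0),f_1)_i=0$ for $|i|>e$.

Consider the differential $\partial=f_0+\lambda f_1$ on $C[[\lambda]]$, and a cycle $c=c_0+\lambda c_1+\cdots$ of weight $i$, with $|i|>e$. We have $f_0c_0=0$ and $f_1c_0=-f_0c_1$. By the preceding paragraph, $c_0=f_1w_0+f_0w_1$ for some $w_0,w_1\in C_{i-d}$ with $f_0w_0=0$. Then
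\[
\lambda c-\partial(w_0+\lambda w_1)=\lambda^2c'
\]
for some $c'\in C_i[[\lambda]]$, which is necessarily a cycle. So the finitely generated $K[[\lambda]]$-module $W=H(C[[\lambda]],\partial)_i$ satisfies $\lambda W=\lambda^2W$, and $\lambda W=0$ by Nakayama's lemma. Therefore $\partial$ is exact in weight $i$ over $K((\lambda))$. Its matrices have the same ranks over that field as for all but finitely many values $\lambda\in K$. Any of those values gives an admissible element $f_0+\lambda f_1$.
\end{proof}

\section{Degeneration along strings}

We need two kinds of modules besides the $V_j$. The first one is
\[
T=V_{e-1}\{u\}=K[s,u]/(s^e,u^2),
\]
a $K[s,u]$-module with weights $-e,-e+2,\dots,e$.

For the second kind, let $\eps_1,\eps_2,\eps_3$ be the canonical basis of $K^3$. Let $F=F_{-1}\oplus F_1$ consist of two copies of $K^3$, in weights $-1$ and $1$. For $i=1,2,3$, let $t_i$ act as zero on $F_1$ and as the cross product $x\mapsto\eps_i\times x$ from $F_{-1}$ to $F_1$. Writing $V_{j-1}=K[r]/(r^j)$, we define the $K[L,t_1,t_2]$-module
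\[
D_j=V_{j-1}\otimes F,\qquad L=r+t_3\qquad(0\leq j\leq e+1).
\]
Note that $D_0=0$. Over $K[t_3]$ we have $F=S[-1,-1]\oplus V_1^2\oplus S[1,1]$. Hence (\ref{CG}) gives, for $j\geq1$,
\begin{equation}\label{Dstrings}
D_j\cong S[-j,j-2]\oplus V_j^2\oplus V_{j-2}^2\oplus S[-j+2,j]\quad\text{over }K[L].
\end{equation}
If instead we apply (\ref{CG}) to $r+z$, we get, for $1\leq j\leq e$,
\begin{equation}\label{DCG}
D_j\{z\}\cong D_{j+1}\oplus D_{j-1}\quad\text{over }K[L+z,t_1,t_2].
\end{equation}

The modules $V_0,\dots,V_{e-1},T,D_1,\dots,D_e$ will be called {\bf basic}. We denote by $\mathcal{B}$ the smallest class of modules which contains them, is closed under isomorphisms and finite direct sums over a common $P$, and contains a module whenever it contains one of its degenerations. In particular, a Lefschetz module with weights in $[-e+1,e-1]$ belongs to $\mathcal{B}$. By Lemma \ref{closure}, if the basic modules are $m$-concentrated, then so is every module in $\mathcal{B}$.

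This section gives two criteria for membership in $\mathcal{B}$. Both come from the following construction.

\begin{lema}\label{centres}
Let $M$ be a module over $K[L,t_1,\dots,t_\nu]$, with a fixed decomposition into strings over $K[L]$. Let $M^c$ be the sum of the strings of centre $c$, and write $t_i=\sum_kt_i^{(k)}$, where $t_i^{(k)}$ maps each $M^c$ to $M^{c+k}$. Then:
\begin{enumerate}
\item The maps $t_i^{(k)}$ are $K[L]$-linear, and they vanish for $k>2$.
\item If they vanish for all $k>k_0$, then the operators $L,t_1^{(k_0)},\dots,t_\nu^{(k_0)}$ define a degeneration of $M$.
\end{enumerate}
\end{lema}

\begin{proof}
Linearity holds because the projections onto the $M^c$ are $K[L]$-linear. The image of a nonzero $K[L]$-linear map $S[p,q]\longrightarrow S[p',q']$ of weight $2$ has lowest weight $p+2$ and highest weight $q'$. So $p'\leq p+2$ and $q'\leq q+2$, which proves assertion 1.

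For $\lambda\neq0$, let $g_\lambda$ act on $M^c$ as $\lambda^{-c}$. It commutes with $L$, and
\[
g_\lambda(\lambda^{k_0}t_i)g_\lambda^{-1}=\sum_{k\leq k_0}\lambda^{k_0-k}t_i^{(k)}.
\]
These operators are polynomial in $\lambda$ and commute with each other. They give the family required for assertion 2.
\end{proof}

\begin{lema}\label{Tlemma}
Let $M$ be a module over $K[L,t]$ with weights in $\{-e,-e+2,\dots,e\}$. Suppose that:
\begin{enumerate}
\item[a)] $L^i:M_{-i}\longrightarrow M_i$ is bijective for $0<i<e$;
\item[b)] $L^eM_{-e}=0$;
\item[c)] $tL^{e-1}:M_{-e}\longrightarrow M_e$ is bijective.
\end{enumerate}
Then $M\in\mathcal{B}$.
\end{lema}

\begin{proof}
By c), the operator $L^{e-1}$ is injective on $M_{-e}$ and maps $M_{-e+2}$ onto $M_e$. In view of b), the strings starting in weight $-e$ are copies of $S[-e,e-2]$, and those ending in weight $e$ are copies of $S[-e+2,e]$. By a), all other strings are of the form $V_j$, with $j\leq e-2$. These three types make up $M^{-1}$, $M^1$ and $M^0$, respectively.

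Condition c) says that $t^{(2)}:M^{-1}\longrightarrow M^1$ is bijective on socles. As the strings on both sides have length $e$, it is an isomorphism. So the degeneration given by Lemma \ref{centres}, with $k_0=2$, is the direct sum of copies of $T$ and of the Lefschetz module $M^0$, on which $t$ acts as zero.
\end{proof}

A skew-symmetric matrix of odd size is singular. This is the source of the exceptional terms found in \cite{LN}, and it prevents some of our modules from being Lefschetz. The modules $D_j$ account for that defect.

\begin{lema}\label{Dlemma}
Let $1\leq j\leq e-1$, and let $M$ be a module over $K[L,t_1,t_2]$ with weights in $\{-j,-j+2,\dots,j\}$. Assume that $M$ carries a nondegenerate skew-symmetric form for which $L,t_1,t_2$ are self-adjoint and $\langle M_i,M_{i'}\rangle=0$ when $i+i'\neq0$. Suppose that:
\begin{enumerate}
\item[a)] $L^i:M_{-i}\longrightarrow M_i$ is bijective for $0<i<j$;
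\item[b)] the kernel of $L^j$ on $M_{-j}$ is a line $K\sigma$, and $L^{j-1}\sigma\neq0$;
\item[c)] there are $x_1,x_2\in M_{-j}$ such that $L^jx_i=L^{j-1}t_i\sigma$ for $i=1,2$, and $\langle L^jx_1,x_2\rangle\neq0$.
\end{enumerate}
Then $M\in\mathcal{B}$.
\end{lema}

\begin{proof}
After multiplying $t_2$ and $x_2$ by a nonzero scalar, we may assume that $\langle L^jx_1,x_2\rangle=1/j$. Self-adjointness and skew-symmetry give
\begin{equation}\label{isotropic}
\langle gx,x\rangle=0\quad\text{for all }g\in K[L,t_1,t_2],\ x\in M.
\end{equation}

Choose $\tau\in M_{-j+2}$ with $\langle L^{j-1}\sigma,\tau\rangle=1$. The strings
\[
M^{-1}=K[L]\sigma\cong S[-j,j-2],\qquad M^1=K[L]\tau\cong S[-j+2,j]
\]
are totally isotropic by (\ref{isotropic}), and the form pairs them perfectly. Hence $M=M^{-1}\oplus M^0\oplus M^1$, where $M^0$ is the orthogonal complement of their sum. The map $L^j:M^0_{-j}\longrightarrow M^0_j$ is injective by b), and these two spaces are dual to each other. Together with a), this shows that $M^0$ is Lefschetz. So our notation agrees with that of Lemma \ref{centres}.

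The component of $t_i\sigma$ in $M^1$ is $\langle L^{j-1}\sigma,t_i\sigma\rangle\tau$, which is zero by (\ref{isotropic}). Thus $t_i^{(2)}=0$, and the operators $L$ and $\bar t_i=t_i^{(1)}$ define a degeneration $\bar M$ of $M$. Let $w_i$ be the component of $t_i\sigma$ in $M^0$, so that $t_i\sigma-w_i\in M^{-1}$. The $K[L]$-linear map $\bar t_i$ sends $M^0$ to $M^1$, and it is determined by
\begin{equation}\label{tbar}
\bar t_i\sigma=w_i,\qquad \bar t_i\tau=0,\qquad
\langle L^k\sigma,\bar t_ix\rangle=\langle L^kw_i,x\rangle\quad(x\in M^0,\ k\geq0).
\end{equation}

Subtracting multiples of $\sigma$, we may take $x_1,x_2\in M^0$. Put $y_i=w_i-Lx_i$. Since $M^{-1}$ is zero in weight $j$, we have $L^{j-1}w_i=L^{j-1}t_i\sigma=L^jx_i$, that is, $L^{j-1}y_i=0$. If $j=1$, this says that $y_i=0$. If $j\geq2$, it implies that $K[L]y_1+K[L]y_2$ is orthogonal to $K[L]x_1+K[L]x_2$, and (\ref{isotropic}) gives
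\[
0=\langle L^{j-2}t_1\sigma,t_2\sigma\rangle=\langle L^{j-2}w_1,w_2\rangle=\frac1j+\langle L^{j-2}y_1,y_2\rangle .
\]
In both cases the Gram matrix of the vectors
\[
L^kx_i\quad(0\leq k\leq j),\qquad L^ky_i\quad(0\leq k\leq j-2),\qquad i=1,2,
\]
is nonsingular and depends only on $j$. These vectors are therefore a basis of a nondegenerate $K[L]$-submodule $U$ of $M^0$, which contains $w_1$ and $w_2$. Let $M''$ be its orthogonal complement in $M^0$, and put $M'=M^{-1}\oplus U\oplus M^1$. By (\ref{tbar}), the $\bar t_i$ annihilate $M''$ and preserve $M'$, so that $\bar M=M'\oplus M''$ as modules. The summand $M''$ is Lefschetz and belongs to $\mathcal{B}$. The summand $M'$ has dimension $6j$, and (\ref{tbar}) shows that its isomorphism class depends only on $j$.

To identify $M'$, we apply the construction to $D_j$ itself. Give it the skew-symmetric form for which $V_{j-1}\otimes F_1$ and $V_{j-1}\otimes F_{-1}$ are totally isotropic and
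\[
\langle r^k\otimes x,r^l\otimes y\rangle=\delta_{k+l,j-1}\,x\cdot y\qquad(x\in F_1,\ y\in F_{-1}).
\]
The operators $r,t_1,t_2,t_3$ are self-adjoint. In $V_{j-1}\otimes F_{-1}$, take $\sigma=1\otimes\eps_3$ and $x_i=-\frac1j\otimes\eps_i$. Conditions a) and b) hold by (\ref{Dstrings}). As $L^j=jr^{j-1}t_3$, we have $L^jx_i=r^{j-1}\otimes(\eps_i\times\eps_3)=L^{j-1}t_i\sigma$ and $\langle L^jx_1,x_2\rangle=1/j$.

Now choose $\tau=-1\otimes\eps_3\in V_{j-1}\otimes F_1$. Then $M^0$ is spanned by the tensors involving $\eps_1$ or $\eps_2$. The operators $t_1,t_2$ map $M^{-1}$ to $M^0$, map $M^0$ to $M^1$, and kill $M^1$. So $D_j$ coincides with its degeneration. Since $\dim D_j=6j$, it follows that $M'\cong D_j$. Hence $\bar M$, and with it $M$, belongs to $\mathcal{B}$.
\end{proof}

\section{From two generators to $n$ generators}

The passage from $M$ to $H(M;0,0)$ widens the range of weights by one on each side. Nonzero forms $\omega,\omega'$ are needed once that range reaches $[-e,e]$. There are two computations to make.

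\begin{prop}\label{Dstep}
The module $H(D_e;L^e,eL^{e-1}t_1)$ belongs to $\mathcal{B}$.
\end{prop}

\begin{proof}
The elements $\omega=L^e$ and $\omega'=eL^{e-1}t_1$ act as $er^{e-1}t_3$ and $er^{e-1}t_1$. Their only nonzero components go from $(D_e)_{-e}=K^3$ to $(D_e)_e=K^3$. Up to the factor $e$, these are the cross products with $\eps_3$ and $\eps_1$. They have no common kernel, and their images span $K^3$.

Consequently $H^{ev}$ is the truncation $X_{\geq-e}/X_{>e}$ of $X=D_e\{z\}$. By (\ref{DCG}), it restricts to the direct sum of $D_{e-1}$ and the truncation of $D_{e+1}$. By (\ref{Dstrings}), the latter restricts to $V_{e-1}^6$. So $H^{ev}\in\mathcal{B}$.

We apply Lemma \ref{Tlemma} to $H^{odd}$, with $t=t_2$. This module agrees with $D_e^2$ in the weights $|i|<e$, so condition a) follows from (\ref{Dstrings}). For a cycle $(x,y)$, the element $L^e(x,y)=(\omega x,\omega'x)$ is a boundary, which gives b). The cycles of weight $-e$ are the solutions of $\eps_3\times y=\eps_1\times x$, and they have the basis
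\[
(\eps_1,0),\quad(0,\eps_3),\quad(\eps_3,-\eps_1).
\]
Their images under $t_2L^{e-1}$ are $(-\eps_3,0)$, $(0,\eps_1)$ and $(\eps_1,\eps_3)$. The boundaries of weight $e$ are spanned by $(\eps_2,0)$, $(0,\eps_2)$ and $(-\eps_1,\eps_3)$. These six vectors form a basis of $K^3\oplus K^3$, which proves c).
\end{proof}

\begin{prop}\label{Tstep}
Let $N=T\{v\}$. There are $\omega,\omega'\in K[s,u,v]_{2e}$ such that $H(N;\omega,\omega')$ belongs to $\mathcal{B}$.
\end{prop}

\begin{proof}
Put $h=e-1\geq1$. We identify $N$ with the algebra $A=K[s,u,v]/(s^e,u^2,v^2)$. The span $A_k$ of the products of $k$ variables has weight $2k-e-1$. Let $\int:A\longrightarrow K$ take the coefficient of $s^huv$. The form $\int xy$ pairs $A_k$ perfectly with $A_{e+1-k}$. In particular, $A_1$ and $A_e$ are dual spaces of dimension $3$.

By (\ref{CG}), $N$ is Lefschetz for $\ell=s+u+v$, and $N\{z\}$ is Lefschetz for $\ell+z$. So the symmetric form $\int\ell^hxy$ on $A_1$ is nondegenerate. As $K$ is algebraically closed, the plane orthogonal to $\ell$ contains an isotropic vector $y_0\neq0$. We can thus choose $y_0,t\in A_1$ with
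\begin{equation}\label{y0}
\int\ell^ey_0=0,\qquad\int\ell^hy_0^2=0,\qquad\int\ell^hty_0=1.
\end{equation}
We take $\omega,\omega'$ representing a basis of $\{x\in A_e:\int xy_0=0\}$. Their common kernel on $N$ is $Ky_0\oplus A_{\geq2}$, and the sum of their images is $K\omega\oplus K\omega'\oplus A_{e+1}$.

We first deal with $H^{ev}$. Its weights are $-e,-e+2,\dots,e$, and it agrees with $N\{z\}$ in the weights $|i|<e$. Its component of weight $-e$ has the basis $y_0,z$. Its component of weight $e$ is identified with $K^2$ by
\[
x+x'z\longmapsto\Big(\int x,\ \int x'y_0\Big)\qquad(x\in A_{e+1},\ x'\in A_e).
\]
By (\ref{y0}), the operator $(\ell+z)^e=\ell^e+e\ell^hz$ kills both $y_0$ and $z$. The operator $t(\ell+z)^h$ sends $z$ to $(0,1)$ and $y_0$ to a vector with first coordinate $1$. Lemma \ref{Tlemma}, with $L=\ell+z$, shows that $H^{ev}\in\mathcal{B}$.

For $H^{odd}$ we use a different linear form $L=\alpha s+\beta u+\gamma v$. In $A$ we have
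\[
L^e=e\alpha^h\beta\,s^hu+e\alpha^h\gamma\,s^hv+eh\alpha^{h-1}\beta\gamma\,s^{h-1}uv.
\]
So $\int L^ey_0$ is a nonzero polynomial in $\alpha,\beta,\gamma$. Choose nonzero values at which it does not vanish. After rescaling $s,u,v$ and $\int$, we may assume that $L=s+u+v$. From here on we only use that $N$ is Lefschetz for $L$ and that $\omega,\omega',L^e$ is a basis of $A_e$. We shall check the hypotheses of Lemma \ref{Dlemma}, with $j=h$, $t_1=u$ and $t_2=v$.

Write $H^{odd}=Z/B$, where $B\subseteq Z\subseteq N^2$ are the boundaries and the cycles. The skew-symmetric form
\[
\langle(x,y),(x',y')\rangle=\int(xy'-yx')
\]
on $N^2$ is nondegenerate, and the variables are self-adjoint for it. We have $Z=B^\perp$, because $\langle(\omega w,\omega'w),(x,y)\rangle=\int w(\omega y-\omega'x)$. Hence $H^{odd}$ inherits a form of the required kind. As $\omega$ and $\omega'$ are linearly independent, $Z_{-e-1}=0$. By duality, the weights of $H^{odd}$ lie in $\{-h,-h+2,\dots,h\}$. Moreover, $B_i=0$ for $i<h$ and $Z_i=N_i^2$ for $i>-h$. This gives condition a).

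Define $\sigma=(\sigma_1,\sigma_2)\in A_1\oplus A_1$ by $L^h\sigma_1=\omega$ and $L^h\sigma_2=\omega'$. Then $\sigma_1,\sigma_2,L$ is a basis of $A_1$, and $\sigma$ is a cycle because $\omega\sigma_2=L^h\sigma_1\sigma_2=\omega'\sigma_1$. Since $B_h=K(\omega,\omega')$, the kernel of $L^h$ on $H^{odd}_{-h}$ is $K\sigma$. Since $B_{h-2}=0$, the class of $L^{h-1}\sigma$ is nonzero. This gives b).

For c), consider the nondegenerate form $G(x,y)=\int L^hxy$ on $A_1$. For $i=1,2$, define an endomorphism $R_i$ of $A_1$ by $L^hR_ix=L^{h-1}t_ix$, and put $x_i=(R_i\sigma_1,R_i\sigma_2)$. This is a cycle, because
\[
\omega R_i\sigma_2=L^{h-1}t_i\sigma_1\sigma_2=\omega'R_i\sigma_1,
\]
and it satisfies $L^hx_i=L^{h-1}t_i\sigma$. We have $\langle L^hx_1,x_2\rangle=\Theta(\sigma_1,\sigma_2)$, where $\Theta$ is the alternating form on $A_1$ given by
\[
\Theta(x,y)=G(R_1x,R_2y)-G(R_1y,R_2x).
\]
As $R_1L=u$ and $R_2L=v$, both terms of $\Theta(L,y)$ equal $\int L^{h-1}uvy$. So $\Theta$ descends to the plane $A_1/KL$, of which $\sigma_1,\sigma_2$ is a basis. It remains to see that $\Theta\neq0$.

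We have $R_1u=R_2v=0$, and $w=R_1v=R_2u$ is determined by the equations $G(w,u)=G(w,v)=0$ and $G(w,L)=1$. The values of $G$ on the basis $L,u,v$ are
\begin{gather*}
G(L,L)=(h+1)(h+2),\qquad G(L,u)=G(L,v)=h+1,\\
G(u,v)=1,\qquad G(u,u)=G(v,v)=0.
\end{gather*}
It follows that
\[
w=\frac{(h+1)(u+v)-L}{h(h+1)},\qquad\Theta(u,v)=-G(w,w)=\frac1{h(h+1)}\neq0.
\]
Hence Lemma \ref{Dlemma} applies, and $H^{odd}\in\mathcal{B}$.
\end{proof}

These two computations are enough to close the induction.

\begin{teor}\label{main}
Let $d\geq5$ be odd, and let $K$ be an algebraically closed field of characteristic zero or larger than $(d+3)/2$. For every $n\geq1$ there is a nonempty Zariski open subset of $\Lambda^d(n)$ whose elements $f$ satisfy
\[
\Ann(f)_k=(f)_k\quad\text{for all $k$ such that }|2k-n|>d.
\]
\end{teor}

\begin{proof}
We prove by induction on $m$ that the basic modules, and hence all modules in $\mathcal{B}$, are $m$-concentrated. For $m=0$ this holds because their weights lie in $[-e,e]$. Let $m\geq1$. By Proposition \ref{step} and the induction hypothesis, a module $M$ is $m$-concentrated as soon as some $H(M;\omega,\omega')$ belongs to $\mathcal{B}$.

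For $M=V_j$ or $M=D_j$, with $j\leq e-1$, we use $H(M;0,0)=M\{z\}\oplus M^2$. It suffices to see that $M\{z\}\in\mathcal{B}$. This follows from (\ref{CG}) for $V_0,\dots,V_{e-2}$, from the definition of $T$ for $V_{e-1}$, and from (\ref{DCG}) for $D_1,\dots,D_{e-1}$. For $M=D_e$ we use Proposition \ref{Dstep}.

There remains $M=T$. If $m=1$, then $H(T;s^{e-1}u,0)$ has its weights in $[-e,e]$, because $s^{e-1}u:T_{-e}\longrightarrow T_e$ is bijective. So Proposition \ref{step} applies. If $m\geq2$, the module $H(N;\omega,\omega')$ of Proposition \ref{Tstep} is $(m-2)$-concentrated by induction. Hence $N$ is $(m-1)$-concentrated. So is $T$, again by induction, and therefore so is $H(T;0,0)\cong N\oplus T^2$. Proposition \ref{step} now shows that $T$ is $m$-concentrated, which completes the induction.

The case of $V_0$ provides a form $f\in\Lambda^d(2m)$ whose cohomology lies in the degrees $k$ with $|2k-2m|\leq d-1$. Regarded in $\Lambda(2m+1)$, the same form defines the direct sum of two copies of that complex, one of them shifted by one degree. Its cohomology then lies in the degrees with $|2k-(2m+1)|\leq d$. Thus for every $n$ some form satisfies (\ref{vanishing}), and this condition is open.
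\end{proof}

To state the consequences, we recall the bound of \cite[Corollary 3.2]{LN}. For $k\geq0$, put
\[
b_k=\begin{cases}
\sum_{j\geq0}(-1)^j\binom{n}{k-jd}&\text{if }2k\leq n+d,\\[2pt]
\sum_{j\geq1}(-1)^{j+1}\binom{n}{k+jd}&\text{if }2k>n+d.
\end{cases}
\]
Put $c_k=1$ if $2k=n+d$ and both $k-d$ and $b_{k-d}$ are odd, and put $c_k=0$ otherwise. Lundqvist and Nicklasson proved that the Hilbert function of $\Lambda(n)/(f)$ is lexicographically at least $(b_k+c_k)_k$.

\begin{cor}\label{Hilbert}
Let $d$ and $K$ be as in Theorem \ref{main}, let $n\geq d$, and let $f\in\Lambda^d(n)$ be generic. Then:
\begin{enumerate}
\item $\dim(\Lambda(n)/(f))_k=b_k$ whenever $2k\neq n+d$. In particular, for even $n$ the Hilbert series of $\Lambda(n)/(f)$ is $\sum_kb_kt^k$.
\item Every form $g\in\Lambda^d(n)$ satisfies $\dim(\Lambda(n)/(g))_k\geq b_k+c_k$ for all $k$.
\item If $|2k-n|<d$, then
\[
\dim H^k(f)=\sum_{j\in\mathbf{Z}}(-1)^j\binom{n}{k+jd}>0.
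\]
\end{enumerate}
\end{cor}

\begin{proof}
If $2k<n+d$, the complex $(\Lambda(n),f)$ is exact in the degrees $k-d,k-2d,\dots$. If $2k>n+d$, it is exact in the degrees $k,k+d,\dots$. Taking alternating sums of dimensions gives assertion 1.

If $2k=n+d$, the map $f:(\Lambda(n)/(f))_{k-d}\longrightarrow\Lambda^k(n)$ has kernel $H^{k-d}(f)$, and its source has dimension $b_{k-d}$. Hence
\begin{equation}\label{last}
\dim(\Lambda(n)/(f))_k=b_k+\dim H^{k-d}(f).
\end{equation}
When $k-d$ is odd, $H^{k-d}(f)$ is the radical of the alternating form $(x,y)\mapsto fxy\in\Lambda^n(n)$ on that source (cf. \cite[Proposition 2.2]{LN}). Its dimension is then congruent to $b_{k-d}$ modulo $2$. So assertion 2 holds for generic $g$, and by semicontinuity it holds for all $g$.

If $|2k-n|<d$, the subcomplex in the degrees $k+d\mathbf{Z}$ has cohomology only in degree $k$. Its Euler characteristic gives the formula in assertion 3. By the reflection principle, that sum counts the walks from $0$ to $2k-n$ with $n$ steps $\pm1$ which stay strictly between $-d$ and $d$. There is at least one such walk.
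\end{proof}

In the $\mathcal{N}=2$ SYK model with $n$ complex fermions, the space of states is $\Lambda(n)$ over $\mathbf{C}$. The supercharge $Q$ is multiplication by a random form $f$ of odd degree $d$, and the Hamiltonian is $QQ^*+Q^*Q$. The elements of its kernel are the BPS states.

\begin{cor}\label{SYK}
Let $d\geq5$ be odd and let $n\geq d$. Suppose that the coefficients of $f$, real or complex, have a joint density. Then, almost surely, every BPS state of fermion number $k$ satisfies
\[
\frac{n-d}2\leq k\leq\frac{n+d}2 .
\]
For $k$ strictly between these bounds, the space of such states has the dimension given in Corollary \ref{Hilbert}(3).
\end{cor}

\begin{proof}
The kernel of the Hamiltonian on $\Lambda^k(n)$ is isomorphic to $H^k(f)$. The forms excluded in Theorem \ref{main} lie in the zero set of a nonzero polynomial. That set has measure zero among both real and complex forms.
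\end{proof}

\begin{ejem}
Let $d=5$. The basic modules are $V_0$, $V_1$, $T$, $D_1$ and $D_2$. Their nonzero components have dimensions $(1)$, $(1,1)$, $(1,2,1)$, $(3,3)$ and $(3,6,3)$. In Proposition \ref{Dstep}, the modules $H^{ev}$ and $H^{odd}$ reduce to $D_1\oplus V_1^6$ and $T^3\oplus V_0^6$. In Proposition \ref{Tstep}, they reduce to $T^2\oplus V_0^2$ and $D_1\oplus V_1^2$. For $n=16$, the cohomology of a generic quintic form lies in degrees $6,\dots,10$, with dimensions $3625$, $9500$, $11750$, $9500$, $3625$. The initial degree $6$ agrees with the computation in \cite[Table 1]{MS}.
\end{ejem}

\begin{quesrem}
Let $d\geq5$ and $n\geq d$ be odd. Is $\dim H^{(n-d)/2}(f)=c_{(n+d)/2}$ for generic $f$? By (\ref{last}), this is all that remains of \cite[Question 6.1]{LN} for $d\geq5$. Our method does not decide it: a degeneration may have many summands with a parity defect, and it discards the maps along which those defects could cancel. The hypothesis $d\geq5$ is needed in Proposition \ref{Tstep}. For $d=3$ the variable $s$ acts as zero, $A_e$ has dimension $2$, and $\omega,\omega',L^e$ cannot be linearly independent.
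\end{quesrem}

\begin{thebibliography}{99}

\bibitem{BLM} {\sc BIGGS, A.; LIN, L.L.; MALDACENA, J.}: A melonic quantum mechanical model without disorder. Preprint, arXiv:2601.08908

\bibitem{CCSY} {\sc CHANG, C.-M.; CHEN, Y.; SIA, B.S.; YANG, Z.}: Fortuity in SYK models. J. High Energy Phys. {\bf 08} (2025), 003. arXiv:2412.06902

\bibitem{C} {\sc CHEN, Y.}: Fortuity with a single matrix. Preprint, arXiv:2511.00790

\bibitem{F} {\sc FR\"OBERG, R.}: An inequality for Hilbert series of graded algebras. Math. Scand. {\bf 56} (1985), 117--144

\bibitem{FGMS} {\sc FU, W.; GAIOTTO, D.; MALDACENA, J.; SACHDEV, S.}: Supersymmetric Sachdev--Ye--Kitaev models. Phys. Rev. D {\bf 95} (2017), 026009

\bibitem{H} {\sc HARIMA, T.; MAENO, T.; MORITA, H.; NUMATA, Y.; WACHI, A.; WATANABE, J.}: ``The Lefschetz properties''. Lecture Notes in Math. {\bf 2080}, Springer (2013)

\bibitem{KW} {\sc KANAZAWA, T.; WETTIG, T.}: Complete random matrix classification of SYK models with $\mathcal{N}=0$, $1$ and $2$ supersymmetry. J. High Energy Phys. {\bf 09} (2017), 050. arXiv:1706.03044

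\bibitem{LN} {\sc LUNDQVIST, S.; NICKLASSON, L.}: On generic principal ideals in the exterior algebra. J. Pure Appl. Algebra {\bf 223} (2019), 2615--2634. Numbering as in arXiv:1803.03563

\bibitem{MS} {\sc MORENO-SOC\'IAS, G.; SNELLMAN, J.}: Some conjectures about the Hilbert series of generic ideals in the exterior algebra. Homology Homotopy Appl. {\bf 4}(2) (2002), 409--426

\bibitem{T} {\sc TIERZ, M.}: BPS spectra of $\mathrm{Tr}[\Psi^p]$ matrix models for odd $p$. Preprint, arXiv:2604.27164

\end{thebibliography}
\end{document}
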